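\documentclass[twoside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Ancient flows of finite entropy]{Ancient Mean Curvature Flows of Finite Entropy\\ and their Convex Hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the closed convex hulls of the sets swept out by ancient $n$-dimensional mean curvature flows of finite entropy, in any codimension and allowing singularities. Each is the sum of a linear subspace of dimension at least $n$ and a convex polytope, whose number of vertices is at most the entropy.

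In particular, an ancient flow of finite entropy which lies in a halfspace lies in a slab. Embedded examples show that this fails as soon as the area ratios are allowed to grow, however slowly.

The proof shows that the Gaussian distribution of the heights of the flow converges, backwards in time, to finitely many point masses.
\end{abstract}

\maketitle

\section{Introduction}

Singularities of the mean curvature flow are modelled on ancient solutions, and the models which arise from closed initial data have finite entropy. A first question about such a solution is which regions of space can contain it for all time.

For convex ancient flows, Wang \cite{Wa} proved a dichotomy: the flow either sweeps out all of space or stays in a slab. Bourni, Langford and Tinaglia \cite{BLT} gave a simplified account. Both proofs rely on convexity throughout.

Without convexity, Chini and M\o ller \cite{ChM} showed that the convex hull of the set reached by a proper ancient flow of hypersurfaces is a hyperplane, a slab, a halfspace or the whole space. This extended the results of Hoffman and Meeks \cite{HM} for minimal hypersurfaces and their own \cite{ChM2} for translators. They asked whether the halfspace occurs.

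Ma \cite{Ma} showed that it does, using compact immersed plane curves, and Mramor and Yudowitz \cite{MY} asked for embedded examples. For smooth embedded plane curves of finite entropy, the halfplane is excluded by the classification of Choi, Seo, Su and Zhao \cite{CSSZ}. Finite entropy translators in slabs of $\R^3$ were studied by Gama, Mart\'in and M\o ller \cite{GMM}.

In higher codimension, Colding and Minicozzi \cite{CM2} bounded the dimension of the span of an ancient flow in terms of its entropy. M\o ller, Savas-Halilaj and Smoczyk \cite{MSS} recently observed that a product of two grim reapers lies in a wedge, so that the wedge theorem behind \cite{ChM,ChM2} has no verbatim extension. They obtained a substitute for flows in a slab, under a condition on the angles of the tangent planes.

Also recently, Colding and Minicozzi \cite{CM3} proved that a stationary integral varifold of sublinear height, in particular one of bounded height, has Euclidean volume growth. They also proved volume estimates under one-sided height bounds.

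In this paper we classify the hulls in every dimension and codimension, for integral Brakke flows. With no further hypothesis they are the closed convex sets which contain an $n$-plane (Theorem \ref{thm_general}). For hypersurfaces this is the list in \cite{ChM}. Our main result, Theorem \ref{thm_polytope}, says that finite entropy leaves only the sets
\[
\text{(linear subspace)}+\text{(convex polytope)},
\]
and that the entropy bounds the number of vertices. For hypersurfaces it removes the halfspace from the list. It contains Wang's dichotomy, and for minimal hypersurfaces in a halfspace it gives the converse of the slab case of the theorem in \cite{CM3}. To our knowledge it is new for minimal submanifolds and translators as well.

Finally, Theorem \ref{thm_example} gives connected embedded flows whose hull is a halfspace and whose area ratios grow as slowly as one likes. The hypothesis on the entropy is therefore sharp.

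\section{Preliminaries}

Let $1\le n<N$. For an $n$-plane $T$ and a $C^2$ function $f$ on $\R^N$, we write $\Delta_Tf$ for the trace of $D^2f$ over $T$. It is nonnegative when $f$ is convex.

\begin{definition}
An \emph{ancient flow} is an $n$-dimensional integral Brakke flow $(\mu_t)_{t<0}$ in $\R^N$ which is not identically zero \cite{Br,To}. Thus the $\mu_t$ are Radon measures, with mass locally bounded in spacetime. For almost every $t$, $\mu_t$ is the weight of an integral varifold with tangent planes $T$ and mean curvature $\vec H\in L^2_{\rm loc}(d\mu_t\,dt)$, so that $\int\dv_TY\,d\mu_t=-\int Y\cdot\vec H\,d\mu_t$ for $Y\in C^1_c$. Finally, for $t_1<t_2<0$ and $0\le\varphi\in C^1_c(\R^N\times[t_1,t_2])$,
\begin{equation}\label{brakke}
\int\varphi\,d\mu_{t_2}-\int\varphi\,d\mu_{t_1}\le\int_{t_1}^{t_2}\!\!\int\big(\partial_t\varphi+D\varphi\cdot\vec H-\varphi|\vec H|^2\big)\,d\mu_t\,dt .
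\end{equation}
\end{definition}

A smooth family of immersions $F\colon M^n\times(-\infty,0)\to\R^N$ with $(\partial_tF)^\perp=\vec H$ defines an ancient flow, provided that $F$ is proper on each $M\times[a,b]$. We call these \emph{smooth proper} flows. (This is the notion of properness in \cite{MSS}. In \cite{ChM} it is imposed one time slice at a time.) We do not require $M$ to be connected.

Following \cite{ChM}, the \emph{set of reach} is $\cR:=\bigcup_{t<0}\spt\mu_t$. Its closed convex hull will be called the \emph{hull} of the flow and denoted by $\cC$. Put
\[
V:=\{v\in\R^N:\cC+\R v=\cC\},\qquad W:=V^\perp,\qquad K:=\cC\cap W,
\]
and let $\Pi$ be the orthogonal projection onto $W$. Then $\cC=V+K$, and $K$ is a closed convex set containing no line \cite[\S8]{Ro}. We regard functions on $W$ as functions on $\R^N$ by composing with $\Pi$.

For $X=(x_0,t_0)\in\R^N\times\R$ and $t<t_0$, let
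\[
\Phi_X(x,t):=\big(4\pi(t_0-t)\big)^{-n/2}\exp\Big(-\frac{|x-x_0|^2}{4(t_0-t)}\Big),\qquad\Phi:=\Phi_{(0,0)}.
\]
The \emph{entropy} \cite{CM1} of the flow is
\[
\Lambda:=\sup\Big\{\int\Phi_X\,d\mu_t:\ X=(x_0,t_0),\ t<\min(t_0,0)\Big\}.
\]
For $a\ge0$ and $b,r>0$, the definition gives
\begin{equation}\label{moments}
\int\Big(1+\frac{|x-x_0|}{r}\Big)^{a}r^{-n}e^{-b|x-x_0|^2/r^2}\,d\mu_t\le C(n,a,b)\,\Lambda .
\end{equation}
For fixed $X$ we have $|\Phi_X-\Phi|\le o(1)\,|t|^{-n/2}e^{-|x|^2/8|t|}$ as $t\to-\infty$, uniformly in $x$. Hence, if $\Lambda<\infty$,
\begin{equation}\label{recentre}
\lim_{t\to-\infty}\int|\Phi_X-\Phi|\,d\mu_t=0 .
\end{equation}

We recall two standard consequences of \eqref{brakke}, for compactly supported $C^2$ functions $f\ge0$ of $(x,t)$. The first is immediate:
\begin{equation}\label{local}
\int f\,d\mu_{t_2}-\int f\,d\mu_{t_1}\le\int_{t_1}^{t_2}\!\!\int(\partial_tf-\Delta_Tf)\,d\mu_t\,dt .
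\end{equation}
The second is Huisken's monotonicity formula \cite{Hu} in Ecker's weighted form \cite{Ec}. For $t_1<t_2<\min(t_0,0)$,
\begin{equation}\label{mono}
\int f\Phi_X\,d\mu_{t_2}-\int f\Phi_X\,d\mu_{t_1}\le\int_{t_1}^{t_2}\!\!\int(\partial_tf-\Delta_Tf)\,\Phi_X\,d\mu_t\,dt .
\end{equation}
To obtain it, take $\varphi=f\Phi_X$ in \eqref{brakke} and use the first variation formula with $Y=\Phi_XDf-fD\Phi_X$. Since $\vec H\perp T$ almost everywhere \cite{Br} and $\partial_t\Phi_X+\Delta_T\Phi_X=-|(D\Phi_X)^\perp|^2/\Phi_X$, the result is \eqref{mono} with the extra integrand $-f\Phi_X|\vec H-(D\log\Phi_X)^\perp|^2\le0$ on the right.

Call $f\in C^2(\R^N)$ \emph{admissible} if $f\ge0$ and $f,Df,D^2f$ grow at most polynomially on $\cC$. If $\Lambda<\infty$, then \eqref{mono} holds for admissible $f$, by a cutoff argument using \eqref{moments} and dominated convergence.

\section{Main results}

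We start from a known mean value inequality (compare \cite{Ec}), which we state in the form we need.

\begin{lemma}[Mean Value Inequality]\label{lem_mean}
Let $\Lambda<\infty$, let $f$ be admissible, and let $X=(x_0,t_0)$ with $x_0\in\spt\mu_{t_0}$. Then for all $t<t_0$,
\[
f(x_0)\le\int f\Phi_X\,d\mu_t-\int_t^{t_0}\!\!\int(\Delta_Tf)\,\Phi_X\,d\mu_s\,ds .
\]
\end{lemma}

\begin{theorem}[Hulls of Arbitrary Ancient Flows]\label{thm_general}
The hull of an ancient flow contains an affine $n$-plane, that is, $\dim V\ge n$. Conversely, every closed convex subset of $\R^N$ which contains an affine $n$-plane is the hull of a smooth proper ancient flow.
\end{theorem}

To state the main theorem, consider the measures
\[
\nu_t:=\Pi_\#\big(\Phi(\cdot,t)\,\mu_t\big)
\]
on $K$. They record how the Gaussian area at time $t$ is distributed among the translates of $V$.

\begin{theorem}[Polytope Theorem for Ancient Flows]\label{thm_polytope}
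Consider an ancient flow of finite entropy $\Lambda$. Then there are distinct points $p_1,\dots,p_m\in V^\perp$ and numbers $\theta_1,\dots,\theta_m\ge1$, with $\sum_j\theta_j=\Lambda$, such that
\begin{enumerate}[(i)]
\item $\nu_t\to\sum_j\theta_j\delta_{p_j}$ as $t\to-\infty$, against bounded continuous functions,
\item $\cC=V+\conv\{p_1,\dots,p_m\}$.
\end{enumerate}
In particular, the hull is the sum of a linear subspace of dimension at least $n$ and a compact convex polytope with at most $\Lambda$ vertices.
\end{theorem}

\begin{remark}\label{rem_sharp}
Every set $V+P$, with $\dim V\ge n$ and $P\subseteq V^\perp$ a compact convex polytope, is the hull of a flow of finite entropy. Choose finitely many $n$-planes which span $V$ and translate them to each vertex of $P$. When $\dim V=n$, one plane suffices and the entropy equals the number of vertices.

Equality also occurs for connected embedded flows. The grim reaper has entropy $2$ \cite{Gu}, so the product of $n$ grim reapers in $\R^{2n}$ has entropy $2^n$. Its hull is $\R^n\times[-\frac\pi2,\frac\pi2]^n$. See also the space curves of Bourni and Mramor \cite{BM}, which are asymptotic to three parallel lines. The examples for general $P$, like those in Theorem \ref{thm_general}, are disconnected, and we do not determine which hulls occur for connected flows in higher codimension.
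\end{remark}

\begin{corollary}[A Halfspace Implies a Slab]\label{cor_slab}
Consider an ancient flow of finite entropy $\Lambda$.
\begin{enumerate}[(i)]
\item A linear function which is bounded below on $\cR$ is bounded on $\cR$. If $\Lambda<2$, it is constant on $\cR$.
\item If $N=n+1$, the hull is a hyperplane, a slab or $\R^{n+1}$.
\item If $\cR$ lies within bounded distance of an $n$-plane, then it lies in an affine subspace of dimension at most $n+\Lambda-1$.
\end{enumerate}
\end{corollary}

\begin{corollary}[Minimal Submanifolds and Translators]\label{cor_solitons}
\leavevmode
\begin{enumerate}[(i)]
\item Let $\Sigma$ be a nonzero stationary integral $n$-varifold in $\R^N$ with finite density $\Theta$ at infinity. Then the closed convex hull of its support is the sum of a linear subspace and a polytope with at most $\Theta$ vertices.
\item For $n\ge2$, a properly immersed minimal hypersurface in a halfspace of $\R^{n+1}$ lies in a slab if and only if it has Euclidean volume growth.
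\item A properly immersed translator of finite entropy which lies in a halfspace parallel to its velocity lies in a slab.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem_area}
The entropy is finite as soon as
\begin{equation}\label{area}
\liminf_{r\to\infty}\,r^{-n}\mu_{-r^2}\big(B_{2\sqrt n\,r}\big)<\infty .
\end{equation}
Indeed, $f=\big(1-(|x|^2+2nt)/(2nr^2)\big)_+^3$ satisfies $\partial_tf-\Delta_Tf\le0$. At $t=-r^2$ it is at most $8$ and vanishes outside $B_{2\sqrt n\,r}$. Apply \eqref{mono} with $t_1=-r^2$, let $r\to\infty$ along a suitable sequence, and use Fatou's lemma.

Convex hypersurfaces satisfy \eqref{area}, and a convex ancient flow which is not entire lies in a halfspace. So Corollary \ref{cor_slab} reproves Wang's dichotomy. It also applies to every ancient blow-up limit of a closed mean curvature flow.
\end{remark}

The next theorem shows that no weaker growth rate can replace $r^n$ in \eqref{area}.

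\begin{theorem}[Embedded Flows whose Hull is a Halfspace]\label{thm_example}
Let $\psi\colon[1,\infty)\to[1,\infty)$ be nondecreasing and unbounded. For each $n\ge1$ there is a smooth proper ancient flow of connected embedded hypersurfaces in $\R^{n+1}$ whose hull is a halfspace, and which satisfies
\[
\mu_t(B_r)\le C(n)\,\psi(r)\,r^n\qquad\text{for all }t<0,\ r\ge1 .
\]
\end{theorem}

These flows are cylinders over curves. They do not settle the conjecture in \cite{MY}, which concerns a half-infinite stack of pancakes.

\section{Proofs}

If $W\ne\{0\}$, Lemma \ref{lem_convex} in the Appendix provides affine functions $\ell_1,\dots,\ell_k$ on $W$ which are nonnegative and proper on $K$, and whose differentials form a basis of $W^*$. We put
\[
g:=\sum_ie^{-\ell_i},\qquad q:=\Delta_Tg\ge0 .
\]
The Hessian of $g$ is positive definite on $W$. The functions $g,Dg,D^2g$ are bounded on $K$, and $g$ tends to zero at infinity in $K$.

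\begin{proof}[Proof of Lemma \ref{lem_mean}]
We first check that $\int\Phi_X\,d\mu_t\ge1$. Let $s\in(t,t_0)$ be a time at which $\mu_s$ is integral, and let $y$ be a point at which it has an approximate tangent plane of positive integer multiplicity. Then $\liminf_{s'\downarrow s}\int\Phi_{(y,s')}\,d\mu_s\ge1$. By \eqref{mono} with $f=1$, it follows that $\int\Phi_{(y,s)}\,d\mu_t\ge1$.

Such points $(y,s)$ accumulate at $X$. For if $\mu_s(B_\rho(x_0))=0$ and $0<t_0-s<\rho^2/2n$, then \eqref{local}, applied to the function $(\rho^2-|x-x_0|^2-2n(\tau-s))^3_+$ of $(x,\tau)$, gives $x_0\notin\spt\mu_{t_0}$. So $\int\Phi_X\,d\mu_t\ge1$ by dominated convergence.

Now \eqref{moments} shows that $\int|f-f(x_0)|\Phi_X\,d\mu_s\to0$ as $s\uparrow t_0$, and that $\int|D^2f|\Phi_X\,d\mu_s$ stays bounded. Letting $t_2\uparrow t_0$ in \eqref{mono} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_general}]
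As in \cite{ChM}, we use a bounded function which is strictly subcaloric along the flow. A compactly supported barrier takes the place of the Omori--Yau principle.

Suppose that $\dim V<n$. Then every $n$-plane contains a unit vector of $W$. Fix $x_0\in\spt\mu_{t_0}$ and put $\delta:=g(x_0)/2$. The set $K\cap\{g\ge\delta\}$ is compact, so there is $c>0$ such that $q\ge c$ on $\cC\cap\{g\ge\delta\}$, for every $T$. With $\varepsilon:=c/(2n+1)$, let
\[
w(x,t):=g(x)-\delta+\varepsilon(t-t_0)-\varepsilon|x-x_0|^2 .
\]
The set $\{w>0\}\cap(\cC\times(-\infty,t_0])$ is bounded. On it we have $g>\delta$, and hence $\partial_tw-\Delta_Tw\le\varepsilon-c+2n\varepsilon=0$. Apply \eqref{local} to $w_+^3$, multiplied by a cutoff equal to one on a large ball, with $t_2=t_0$ and $t_1$ very negative. We get $\int w_+^3\,d\mu_{t_0}=0$, although $w(x_0,t_0)=\delta>0$. This contradiction shows that $\dim V\ge n$.

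Conversely, after a rotation, a closed convex set containing an $n$-plane has the form $\R^n\times Q$. If $Q$ is a point, take the static plane. Otherwise choose $y_j\ne y_j'$ in $Q$, for $j\ge1$, with $\{y_j\}$ dense in $Q$. The strip $\R e_1\times[y_j,y_j']$ contains a grim reaper which moves in the direction $e_1$ and sweeps out the open strip. Position it so that it lies in $\{x_1\ge j\}$ for $t\ge-j$, and take its product with the remaining factor $\R^{n-1}$. The disjoint union of these flows is proper and has hull $\R^n\times Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_polytope}]
By \eqref{mono}, the total mass $\nu_t(K)$ increases to a limit as $t\downarrow-\infty$, and this limit is at most $\Lambda$. By \eqref{mono} and \eqref{recentre}, it is at least each of the integrals defining $\Lambda$. Thus
\begin{equation}\label{mass}
\lim_{t\to-\infty}\nu_t(K)=\Lambda ,
\end{equation}
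and $\Lambda\ge1$ by Lemma \ref{lem_mean}. This proves the theorem if $W=\{0\}$, so assume that $W\ne\{0\}$.

\smallskip
\underline{Step 1: The measures $\nu_t$ converge, and no mass escapes.}
Let $h\ge0$ be a smooth convex function on $W$ such that $h,Dh,D^2h$ are bounded on $K$. By \eqref{mono}, $\int h\,d\nu_t$ is nonincreasing in $t$. It is bounded, so it converges as $t\to-\infty$.

Given $f\in C_c^\infty(W)$, choose $A=A(f)$ so large that $Ag\pm f$ are nonnegative and convex. Taking $h=g$ and $h=Ag+f$, we see that $\int f\,d\nu_t$ converges. Hence there is a measure $\nu$ on $K$, with $\nu(K)\le\Lambda$, such that $\nu_t\to\nu$ against continuous functions which vanish at infinity in $K$. We also note that
\begin{equation}\label{dominate}
|\Delta_Tf|\le Aq .
\end{equation}

For $\varepsilon>0$, the function $h=e^{-\varepsilon\ell_1}$ is of the above kind. On $K$ it is at most $1$ and vanishes at infinity. So for each $s<0$,
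\[
\nu(K)\ge\int e^{-\varepsilon\ell_1}d\nu=\lim_{t\to-\infty}\int e^{-\varepsilon\ell_1}d\nu_t\ge\int e^{-\varepsilon\ell_1}d\nu_s .
\]
Let first $\varepsilon\to0$ and then $s\to-\infty$. By \eqref{mass}, $\nu(K)=\Lambda$. As the total masses converge, $\nu_t\to\nu$ against all bounded continuous functions.

\smallskip
\underline{Step 2: The error in the mean value inequality is small on average.}
Applying \eqref{mono} to $g$ gives
\[
E(s):=\int_{-\infty}^s\!\int q\,\Phi\,d\mu_t\,dt\le\Lambda\sup_Kg<\infty .
\]
In particular $E(s)\to0$ as $s\to-\infty$. Define
\[
U(y,s):=\int_{-\infty}^s\!\int q\,\Phi_{(y,s)}\,d\mu_t\,dt .
\]
Let $t<s<0$, and put $a=-s$ and $b=s-t$. Completing the square gives
\[
\Phi(y,s)\,\Phi_{(y,s)}(x,t)=\Phi(x,t)\,(4\pi\tau)^{-n/2}e^{-|y-z|^2/4\tau},
\]
where $\tau=ab/(a+b)$ and $z=ax/(a+b)$. The integral of the right-hand side with respect to $d\mu_s(y)$ is at most $\Lambda\Phi(x,t)$. By Tonelli's theorem,
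\begin{equation}\label{average}
\int U(y,s)\,\Phi(y,s)\,d\mu_s(y)\le\Lambda E(s).
\end{equation}

\smallskip
\underline{Step 3: Each point of $\spt\nu$ is an atom of mass at least one.}
Let $p\in\spt\nu$ and $\rho>0$. Choose $f\in C_c^\infty(W)$, supported in $B_{2\rho}(p)$, with $0\le f\le1$ and $f=1$ on $B_\rho(p)$. Suppose that $y\in\spt\mu_s$ and $\Pi y\in B_\rho(p)$. Apply Lemma \ref{lem_mean} at $(y,s)$ and let $t\to-\infty$. By \eqref{recentre} and \eqref{dominate},
\[
1\le\int f\,d\nu+A\,U(y,s)\le\nu\big(B_{2\rho}(p)\big)+A\,U(y,s).
\]
Integrate over all such $y$ with respect to $\Phi(\cdot,s)\mu_s$. By \eqref{average},
\[
\Big(1-\nu\big(B_{2\rho}(p)\big)\Big)\,\nu_s\big(B_\rho(p)\big)\le A\Lambda E(s).
\]
As $s\to-\infty$, the right-hand side tends to zero, whereas
\[
\liminf_{s\to-\infty}\nu_s\big(B_\rho(p)\big)\ge\nu\big(B_\rho(p)\big)>0 .
\]
Therefore $\nu(B_{2\rho}(p))\ge1$, and letting $\rho\to0$ gives $\nu(\{p\})\ge1$.

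Since $\nu(K)=\Lambda$, the support of $\nu$ consists of $m\le\Lambda$ points $p_1,\dots,p_m$. This proves (i).

\smallskip
\underline{Step 4: The atoms generate the hull.}
Let $P:=\conv\{p_1,\dots,p_m\}\subseteq K$. For (ii) it is enough to prove that $\Pi(\cR)\subseteq P$. If this fails, there is an affine function $L$ on $W$ which is negative on $P$ and positive at some point of $\Pi(\cR)$. The set $\{L\ge0\}$ is closed and misses $\spt\nu$, so Step 1 gives
\begin{equation}\label{small}
\lim_{t\to-\infty}\nu_t(\{L\ge0\})=0 .
\end{equation}
The function $f:=L_+^3$ is convex and admissible. Put
\[
S(r):=\sup\big(\{0\}\cup\{f(x):\ x\in\spt\mu_t,\ |x|\le r,\ -r^2\le t<0\}\big).
\]
Then $0<S(r)\le Cr^3$ for large $r$. For each large $r_0$, choose $r\ge r_0$ at which $S(r)/r^4$ is at least half of its supremum over $[r_0,\infty)$. We obtain arbitrarily large $r$ with
\[
S(\rho)\le2(\rho/r)^4S(r)\qquad\text{for all }\rho\ge r .
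\]
Fix such an $r$ and set $t=-4r^2$. On $\spt\mu_t$ we have
\[
f(x)\le S(2r+|x|)\le2\,(2+|x|/r)^4S(r).
\]
Let $X=(x_0,t_0)$, with $x_0\in\spt\mu_{t_0}$, $|x_0|\le r$ and $-r^2\le t_0<0$. Then $3r^2\le t_0-t\le4r^2$ and $2|x-x_0|^2-|x|^2\ge\frac12|x|^2-6r^2$. It follows that
\[
\frac{\Phi_X(x,t)^2}{\Phi(x,t)}\le C(n)\,r^{-n}e^{-|x|^2/32r^2}.
\]
Lemma \ref{lem_mean}, the Cauchy--Schwarz inequality and \eqref{moments} now give
\begin{align*}
f(x_0)\le\int f\Phi_X\,d\mu_t&\le2S(r)\Big(\int\Big(2+\frac{|x|}r\Big)^8\frac{\Phi_X^2}{\Phi}\,d\mu_t\Big)^{1/2}\nu_t(\{L\ge0\})^{1/2}\\
&\le C(n)\,\Lambda^{1/2}\,S(r)\,\nu_t(\{L\ge0\})^{1/2}.
\end{align*}
Take the supremum over $X$ and divide by $S(r)$. We find that
\[
1\le C(n)\,\Lambda^{1/2}\,\nu_{-4r^2}(\{L\ge0\})^{1/2}
\]
for arbitrarily large $r$, which contradicts \eqref{small}. This proves (ii). The bound $\dim V\ge n$ comes from Theorem \ref{thm_general}.
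\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_slab}]
Write $\cC=V+P$ as in Theorem \ref{thm_polytope}. A linear function bounded below on $\cC$ vanishes on $V$, and $P$ is compact. If $\Lambda<2$, then $P$ is a point. This gives (i). In (ii), $\dim V^\perp\le1$, so $P$ is a point or a segment. In (iii), $\dim V=n$ and $\dim P\le m-1\le\Lambda-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_solitons}]
A stationary integral varifold is a static ancient flow. By the monotonicity of its area ratios, its mass in any ball of radius $r$ is at most $\Theta$ times the volume of a flat $n$-disk of radius $r$. Hence $\Lambda\le\Theta$, and (i) follows from Theorem \ref{thm_polytope}.

In (ii), Euclidean volume growth implies containment in a slab by (i). The other implication is the theorem of Colding and Minicozzi \cite{CM3} that a proper stationary integral varifold of sublinearly growing height has Euclidean volume growth.

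In (iii), the flow generated by the translator stays in the given halfspace, and Corollary \ref{cor_slab} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_example}]
By taking products with $\R^{n-1}$, we may assume that $n=1$. We build a half-infinite chain of grim reapers. The idea of joining grim reapers along their asymptotes is due to Angenent and You \cite{AY}, who treated finite chains by means of area estimates. Here we use barriers. The curves will be graphs $x=u(y,t)$ over $y>0$, where
\begin{equation}\label{csf}
u_t=\frac{u_{yy}}{1+u_y^2}.
\end{equation}

\underline{Step 1: Barriers.}
Choose $0=a_0<a_1=\pi<a_2<\cdots$ such that $w_j:=a_j-a_{j-1}\ge\pi$ and $\psi(a_j)\ge j$ for $j\ge1$. Let $I_j:=(a_{j-1},a_j)$, let $m_j$ be its midpoint, and let $\sigma_j:=(-1)^{j+1}$. For $t\le0$, put $\delta(t):=\frac12(1-t)^{-2}$ and
\[
v_j:=\frac\pi{w_j},\qquad\tilde v_j(t):=\frac{\pi}{w_j+4\delta(t)},\qquad\tilde I_j(t):=[a_{j-1}-\delta(t),\,a_j+\delta(t)].
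\]
The function $\gamma(v,z):=-v^{-1}\log\cos(vz)$ is nonnegative. It is nondecreasing in $v$, because $v^2\partial_v\gamma=\log\cos s+s\tan s\ge0$, where $s=vz$. With constants $c_j$ to be chosen, define
\begin{align*}
G_j(y,t)&:=\gamma(v_j,y-m_j)+v_jt-c_j&&\text{on }I_j,\\
\tilde G_j(y,t)&:=\gamma(\tilde v_j(t),y-m_j)+b_j(t)&&\text{on }\tilde I_j(t),
\end{align*}
where
\[
b_j(t):=v_jt-c_j-\int_{-\infty}^t(v_j-\tilde v_j(s))\,ds .
\]
The last integral lies in $[0,1]$. Each $G_j$ is a grim reaper and solves \eqref{csf}. Each $\tilde G_j$ is a subsolution: the right-hand side of \eqref{csf} equals $\tilde v_j$, while $\partial_t\tilde G_j=\tilde v_j'\,\partial_v\gamma+\tilde v_j$ and $\tilde v_j'<0$. Moreover $\tilde G_j\le G_j$ on $I_j$.

Since $\sin s\ge2s/\pi$ on $[0,\pi/2]$, we have $\gamma(\tilde v_j,y-m_j)\le w_j\log(w_j/\delta)$ on $\tilde I_j(t)$. The same bound holds for $\gamma(v_j,y-m_j)$ on $[a_{j-1}+\delta,a_j-\delta]$. This bound grows only logarithmically in $|t|$. So we can fix $c_j\ge a_j$ such that, for all $t\le0$,
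\begin{equation}\label{negative}
\tilde G_j<0\ \text{ on }\tilde I_j(t),\qquad G_j<0\ \text{ on }[a_{j-1}+\delta(t),\,a_j-\delta(t)].
\end{equation}

Note that $G_1=-\log\sin y+t-c_1$. We need one more solution of \eqref{csf}, namely
\[
G_0(y,t):=-\tfrac12\log\sin2y+2t-c_1-1\qquad\text{on }(0,\pi/4].
\]
For $t\le0$ it satisfies $G_0\le G_1$ and $G_0(\pi/4,t)\le b_1(t)$.

\smallskip
\underline{Step 2: Approximate solutions.}
For $k\ge2$, choose $\eta_k\in(0,1/k)$ so small that
\[
A_k:=G_1(\eta_k,-k)>\max\{0,\,G_0(\eta_k,0)\}.
\]
Define a Lipschitz function $U_k$ on $[\eta_k,a_k]$ as follows. On $[\eta_k,m_1]$ it equals $G_1(\cdot,-k)$. To the right of $m_1$ it equals $\sigma_j\min\{G_j(\cdot,-k),0\}$ on $I_j$, and it vanishes at the points $a_j$.

Let $u_k$ solve \eqref{csf} on $[\eta_k,a_k]\times[-k,0]$, with initial value $U_k$ and constant boundary values $A_k$ and $0$. Affine barriers at the endpoints and the maximum principle bound $|\partial_yu_k|$ by the Lipschitz constant of $U_k$. So the solution exists by the theory of uniformly parabolic equations \cite{LSU}. We claim that, within the domain of $u_k$ and for $1\le j\le k$,
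\begin{enumerate}[(a)]
\item $\sigma_ju_k\le G_j$ on $I_j$,
\item $\sigma_ju_k\ge\tilde G_j\ge b_j(t)$ on $\tilde I_j(t)$,
\item $u_k\ge G_0$ on $[\eta_k,\pi/4]$.
\end{enumerate}
All three hold at $t=-k$. For (b), this uses $\tilde G_j\le\min\{G_j,0\}$ on $I_j$ and $\sigma_jU_k\ge0$ on the rest of $\tilde I_j$. By the comparison principle, it remains to check the lateral boundaries.

For (a), $G_j$ tends to $+\infty$ at the ends of $I_j$, and $A_k\le G_1(\eta_k,t)$. For (b), at an endpoint of $\tilde I_j(t)$ lying inside the domain, (a) and \eqref{negative} give $\sigma_ju_k\ge-G_{j\pm1}>0>\tilde G_j$. At $\eta_k$ (for $j=1$) and at $a_k$ (for $j=k$), we have $\sigma_ju_k\ge0>\tilde G_j$. For (c), $A_k\ge G_0(\eta_k,t)$, and (b) gives $u_k(\pi/4,t)\ge b_1(t)\ge G_0(\pi/4,t)$. This proves the claim.

\smallskip
\underline{Step 3: The limit.}
Inequalities (a) and (b) bound $u_k$ from both sides inside each $I_j$. Near $a_j$, for $j\ge1$, the same is achieved by (b) for the indices $j$ and $j+1$. Thus the $u_k$ are locally bounded on $(0,\infty)\times(-\infty,0)$, uniformly for large $k$.

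The interior gradient estimate of Evans and Spruck \cite[\S5]{ES} bounds the gradient of a solution of \eqref{csf} in terms of its supremum on a larger parabolic neighbourhood. Together with interior regularity \cite{LSU}, it gives a subsequence which converges smoothly on compact sets to a solution $u$.

By (c), $u\to+\infty$ as $y\downarrow0$, locally uniformly in $t$. So the graphs of $u(\cdot,t)$ form a smooth proper ancient flow of connected embedded curves. The $y$-coordinate takes exactly the values in $(0,\infty)$. By Theorem \ref{thm_general}, the hull is the halfplane $\{y\ge0\}$.

\smallskip
\underline{Step 4: Length.}
Let $r\ge1$, and let $J$ be the least index with $a_J\ge r$. Then $J\le\psi(r)+1$. Take $k>J+1$ and $c\in(-r,r)\setminus\{0,A_k\}$.

The points $m_1,\dots,m_k$ cut $[\eta_k,a_k]$ into $k+1$ intervals, on each of which $U_k$ is monotone. So $U_k-c$ changes sign at most $k+1$ times. By Sturm's theorem \cite{An,Mat}, the number of sign changes of a solution of $z_t=\alpha(y,t)z_{yy}$, with $\alpha>0$ and with nonvanishing boundary values, does not increase in time. Hence $u_k(\cdot,t)-c$ also changes sign at most $k+1$ times.

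On the other hand, (a) gives $\sigma_ju_k(m_j,t)\le-c_j\le-r$ for $J\le j\le k$. So at least $k-J-1$ of the sign changes lie to the right of $m_{J+1}$, and at most $J+2$ lie in $\{y<r\}$. For $t>-k$ and almost every $c$, all zeros are simple by Sard's theorem. The area formula then gives
\[
\int_{\{y<r,\ |u_k|<r\}}|\partial_yu_k|\,dy\le2r(J+2).
\]
By Fatou's lemma the same bound holds for $u$. We conclude that $\mu_t(B_r)\le r+2r(J+2)\le9\,\psi(r)\,r$.
\end{proof}

\section{Appendix}

We include a proof of the fact from convex geometry that was used to construct $g$.

\begin{lemma}\label{lem_convex}
Let $K$ be a nonempty closed convex set in a Euclidean space $W$ of dimension $k\ge1$, and suppose that $K$ contains no line. Then there are affine functions $\ell_1,\dots,\ell_k$ on $W$, with linearly independent differentials, such that $\ell_i\ge0$ on $K$ and each set $K\cap\{\ell_i\le c\}$ is compact.
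\end{lemma}

\begin{proof}
The recession cone $Z:=\{z:K+z\subseteq K\}$ is a closed convex cone containing no line. Its dual cone therefore has nonempty interior. Choose a basis $\ell_1,\dots,\ell_k$ of $W^*$ in this interior, so that each $\ell_i$ is positive on $Z\setminus\{0\}$.

Suppose that $K\cap\{\ell_i\le c\}$ contained points $y_j$ with $|y_j|\to\infty$. A subsequence of $y_j/|y_j|$ would converge to a unit vector $z$, which lies in $Z$ because $K$ is closed and convex. Then $\ell_i(z)\le0$, a contradiction. So the sublevel sets are compact. In particular each $\ell_i$ is bounded below on $K$, and adding constants completes the proof.
\end{proof}

\end{document}
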